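\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}\def\HH{{\mathbb H}}
\def\G{\Gamma}\def\p{\partial}\def\ssm{\smallsetminus}
\def\Pc{{\mathcal P}}\def\Fc{{\mathcal F}}\def\Kc{{\mathcal K}}
\newcommand\Mod{\operatorname{Mod}}\newcommand\PMod{\operatorname{PMod}}
\newcommand\MW{\operatorname{MW}}\newcommand\Br{\operatorname{Br}}
\newcommand\SL{\operatorname{SL}}\newcommand\PSL{\operatorname{PSL}}
\newcommand\ev{\operatorname{ev}}\newcommand\dlog{\operatorname{dlog}}
\newcommand\F{\mathrm{F}}\newcommand\FP{\mathrm{FP}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

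\title[A nonabelian smooth Mordell-Weil theorem]{A nonabelian smooth Mordell-Weil theorem\\ for elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farb and Looijenga proved that the group of isotopy classes of fiberwise translations of an elliptic fibration over $\PP^1$ is finitely generated. We study the group of all fiber-preserving mapping classes. For the generic fibration of arithmetic genus $d$ we prove that it is of type $\F_{4d+1}$. This is optimal for $d=1$, where the group is of type $\F_5$ but not $\FP_6$.

With arbitrary Kodaira fibers, $m\le 2$ of which have elliptic monodromy, the group of liftable braids is of type $\F_{3-m}$. This is optimal for each $m$, and for $m=3$ finite generation can fail.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this paper is a nonabelian form of the smooth Mordell-Weil theorem of Farb and Looijenga \cite{FL}. We replace fiberwise translations by arbitrary fiber-preserving diffeomorphisms, and finite generation by its higher-dimensional analogues. We begin with the abelian theorem.

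\subsection{The smooth Mordell-Weil theorem}
Throughout, $\pi:M\to\PP^1$ is a relatively minimal holomorphic elliptic fibration with a section and with nonconstant $j$-invariant. Its set of critical values is denoted $D_\pi$. We write $\pi_d$ for a \emph{generic} fibration of arithmetic genus $d\geq1$, one whose singular fibers are $12d$ nodal curves. By Moishezon \cite{Moi} it is unique up to fiber-preserving diffeomorphism.

The smooth Mordell-Weil group $\MW(\pi)$ is the component group of the group of diffeomorphisms of $M$ that translate each smooth fiber. Farb and Looijenga \cite[Theorems 1.1 and 1.2]{FL} showed that it is finitely generated and that $\MW(\pi_d)\cong\ZZ^{12d-4}$. Hacking and Keating \cite{HK} have a symplectic counterpart. Morariu \cite{Mo1,Mo2} has since computed $\MW(\pi)$ for arbitrary Kodaira fibers and any base curve.

\subsection{Fiber-preserving mapping classes}
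Let $\Mod(\pi)$ be the component group of the group of diffeomorphisms of $M$ that take fibers to fibers and preserve the orientations of $M$ and $\PP^1$. Its image $\Br(\pi)$ in the mapping class group of $(\PP^1,D_\pi)$ is the group of \emph{liftable braids}. The kernel of $\Mod(\pi_d)\to\Br(\pi_d)$ contains $\MW(\pi_d)$ with index two \cite[\S5]{FL}, so the smooth Mordell-Weil theorem concerns this kernel.

Less is known about the quotient. L\"onne \cite{L} studied the liftable braids that come from algebraic families. Jackson \cite{J} proved that $\Br(\pi_d)$ has infinite index in the mapping class group, so it inherits no finiteness property from it. She asks \cite[Question 1]{J} when the liftable braids of a Lefschetz fibration form a finitely generated or finitely presented group.

A group is of \emph{type $\F_n$} if it has a classifying space with finite $n$-skeleton. Thus $\F_1$ means finitely generated and $\F_2$ finitely presented. The weaker homological version is denoted $\FP_n$.

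\begin{theorem}[{\bf Nonabelian smooth Mordell-Weil theorem}]\label{thm:generic}
For every $d\ge1$ the groups $\Mod(\pi_d)$ and $\Br(\pi_d)$ are of type $\F_{4d+1}$. For $d=1$ this is optimal: they are of type $\F_5$ but not of type $\FP_6$.
\end{theorem}

For $d\ge2$ we have not determined the largest $n$ for which $\Mod(\pi_d)$ is of type $\F_n$. Our bound does have the right order of growth, since $n\le 10d-3$ by Proposition \ref{prop:upper}.

\subsection{Arbitrary singular fibers}
To avoid questions about germs of diffeomorphisms along complicated fibers, we use the image $\Mod^\circ(\pi)$ of $\Mod(\pi)$ in the fiber-preserving mapping class group of the torus bundle over $\PP^1\ssm D_\pi$. By \cite{Mo2} it still contains $\MW(\pi)$.

The relevant fibers are those whose monodromy is an elliptic element of $\PSL_2(\ZZ)$. Let $m_0$, $m_1$ and $m_2$ count the fibers of type $\mathrm{III}$ or $\mathrm{III}^*$, of type $\mathrm{II}$ or $\mathrm{IV}^*$, and of type $\mathrm{IV}$ or $\mathrm{II}^*$, respectively. Put $m=m_0+m_1+m_2$.

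\begin{theorem}[{\bf Arbitrary Kodaira fibers}]\label{thm:kodaira}\
\begin{enumerate}
\item If $m\le2$, then $\Mod^\circ(\pi)$ and $\Br(\pi)$ are of type $\F_{3-m}$. In particular, they are of type $\F_3$ for every semistable $\pi$.
\item For each $m\in\{0,1,2,3\}$ there is a rational elliptic surface with singular fibers $m\,\mathrm{III}+(4-m)(\mathrm I_2+\mathrm I_1)$ for which they are not of type $\FP_{4-m}$.
\end{enumerate}
\end{theorem}

In the example with $m=3$ the group $\Mod(\pi)$ is not finitely generated. So the smooth Mordell-Weil theorem does not extend to $\Mod(\pi)$ without a hypothesis on the fibers. On the other hand, many nodal fibers compensate for a large $m$.

\begin{theorem}[{\bf Simple poles}]\label{thm:simple}
Suppose that the $j$-invariant of $\pi$ has $N$ poles, all simple, and put $w=(N-m_1-2m_2)/3$. Then $\Mod^\circ(\pi)$ and $\Br(\pi)$ are of type $\FP_w$. If $m_0\le1$, they are of type $\FP_{w+1}$.
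\end{theorem}

\subsection{Outline}
In \S\ref{sec:background} we reduce to the stabilizer $\G$ of the monodromy in a mapping class group. In \S\ref{sec:patterns} we let $\G$ act on a contractible complex of labeled curve systems, which we call patterns. Patterns without closed curves span a cocompact subcomplex. Its connectivity is estimated in \S\ref{sec:patterns} for arbitrary fibers and in \S\ref{sec:simple} for simple poles. The negative results are in \S\ref{sec:sharp}.

Patterns are close to the skeletons of elliptic surfaces \cite{De}. Our complex is a version for $\PSL_2(\ZZ)$ of the complex of transverse maps of Magee and Puder \cite{MP}. They obtain a finite classifying space for the stabilizer of a map from a surface to a graph that kills no essential simple closed curve. For $\pi_d$ such curves always exist, and most of our work goes into them. We also use the surgery arguments of \cite{Hat,HV,PS} and Brown's criteria \cite{Br}. The failure of $\FP_6$ resembles the examples of Stallings and Bieri and those of \cite{DPS}.

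\section{Background material}\label{sec:background}

\subsection{Finiteness criteria}
Call a $\G$-complex \emph{tame} if it has finitely many orbits of cells and its cell stabilizers are of type $\F_\infty$. We use the following facts; see \cite{Br}.
\begin{enumerate}
\item[(B1)] If some tame $\G$-complex is $(n-1)$-connected, resp.\ $(n-1)$-acyclic, then $\G$ is of type $\F_n$, resp.\ $\FP_n$.
\item[(B2)] If $Y$ is tame and $(n-2)$-acyclic, then $\G$ is of type $\FP_n$ if and only if $\tilde H_{n-1}(Y)$ is a finitely generated $\ZZ\G$-module.
\item[(B3)] If an increasing union of tame complexes $Y_k$ is contractible, then $\G$ is of type $\FP_n$ if and only if for all $i<n$ and all $k$ some map $\tilde H_i(Y_k)\to\tilde H_i(Y_l)$ is zero.
\end{enumerate}
Types $\F_2$ and $\FP_n$ together imply $\F_n$. A group has the same finiteness properties as its subgroups of finite index and its quotients by normal subgroups of type $\F_\infty$.

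\subsection{Reduction to the monodromy}
Put $G=\PSL_2(\ZZ)$. Let $S_\pi$ be $\PP^1$ minus the critical values whose fiber is not of type $\mathrm I_0^*$. The monodromy $\rho:\pi_1(S_\pi)\to G$ has image of finite index, hence trivial centralizer. Let $\G$ be the stabilizer of its conjugacy class in the pure mapping class group $\PMod(S_\pi)$.

\begin{lemma}\label{lem:reduce}
The groups $\Mod^\circ(\pi)$, $\Br(\pi)$ and $\G$ have the same finiteness properties. For $\pi=\pi_d$ so does $\Mod(\pi_d)$.
\end{lemma}

\begin{proof}
By the Earle--Eells theorem \cite{EE}, the kernel of $\Mod^\circ(\pi)\to\Br(\pi)$ lies in $H^1(\PP^1\ssm D_\pi;R^1\pi_*\ZZ)\rtimes\{\pm1\}$, so it is of type $\F_\infty$. The kernel for $\Mod(\pi_d)$ was described above.

Let $\G'$ be the preimage of $\G$ in $\PMod(\PP^1\ssm D_\pi)$. It is an extension of $\G$ by a pure surface braid group, and it contains all pure liftable braids. It remains to lift a subgroup of finite index. A subgroup of finite index preserves the local system $R^1\pi_*\ZZ$. Represent one of its elements by a diffeomorphism that is the identity near $D_\pi$, and lift it fiberwise linearly to the torus bundle. Near $x\in D_\pi$ the lift is a matrix commuting with the local monodromy. A twist about $x$ changes this matrix by the local monodromy.

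Unless $x$ is of type $\mathrm I_0^*$, the local monodromy generates a subgroup of finite index in its centralizer. On a further subgroup of finite index we can therefore take the matrix to be $1$ at these points, and congruent to $1$ modulo $2$ at the $\mathrm I_0^*$ points. Near the latter we isotope it through odd diffeomorphisms of the torus until it is the identity near the $2$-torsion points. The lift then extends over all singular fibers.
\end{proof}

\subsection{Complexes over a tree}
Let $P\to T$ be a simplicial map to a tree. Write $P(t)$ for the fiber over a vertex $t$, and $P(e)$ for the fiber over the midpoint of an edge $e$. Then $P$ is the union of the mapping cylinders of maps $P(e)\to P(t)$, one for each $t\in e$. We say that $P$ has \emph{depth $\ge a$} if all these maps are $(a-1)$-connected, and \emph{homological depth $\ge a$} if their relative homology vanishes in degrees $<a$. Neither is a condition when $a\le0$. If $P[t,t']$ denotes the preimage of a closed edge, the second condition says that $H_i(P[t,t'],P(t'))=0$ for $i<a$ and all adjacent $t,t'$. It implies that $H_i(P,P(t))=0$ for $i<a$.

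\begin{lemma}\label{lem:product}
If $P_1$ and $P_2$ have depth $\ge a_1$ and $\ge a_2$, then the inclusion $P_1\times_TP_2\subset P_1\times P_2$ is $(a_1+a_2-1)$-connected. The same holds if we keep only the part of $P_1\times P_2$ over the cells of $T\times T$ on which the distance function is at most a given integer. The homological analogues also hold.
\end{lemma}

\begin{proof}
Cut the squares $e\times e$ along the diagonal, and add the vertices $(t_1,t_2)$ of $T\times T$ to the diagonal in order of increasing distance. Let $e_1$ be the edge at $t_1$ pointing to $t_2$, and $e_2$ the edge at $t_2$ pointing to $t_1$. The new vertex is the highest one of the square $e_1\times e_2$, or of half that square if $e_1=e_2$, and of no other $2$-cell. Adding it is a cobase change of the pushout product of the maps $P_i(e_i)\to P_i(t_i)$. Up to homotopy this attaches cells of dimension $\ge a_1+a_2$. In homology use the K\"unneth formula.
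\end{proof}

\subsection{Surgery on arcs}\label{subsec:surgery}
We recall the argument of \cite{Hat,HV} for contracting a complex of disjoint arcs. Fix a vertex $\alpha$ and one of its ends. Put the vertices of a finite subcomplex in minimal position, and let $\beta$ be the one crossing $\alpha$ closest to that end. Cut $\beta$ there and continue one half along $\alpha$ to the end. The new arc $\beta'$ crosses $\alpha$ less often, and is disjoint from $\beta$ and its neighbors. Suppose that the half can always be chosen so that $\beta'$ is a vertex, and that $\alpha$ and $\beta'$ can be added to any simplex disjoint from them. Then pushing $\beta$ to $\beta'$ repeatedly moves the subcomplex into the star of $\alpha$, so the complex is contractible.

\section{The complex of patterns}\label{sec:patterns}

\subsection{Patterns}
From now on $T$ is the Bass--Serre tree of $G=\ZZ/2*\ZZ/3$. The group acts simply transitively on its edges. Color the bivalent vertices blue and the trivalent ones red. We regard $T$ as a poset, with each blue vertex below its red neighbors, and we identify posets with their realizations.

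A \emph{piece} is a sphere $S$ with at least three punctures and a principal $G$-cover $\hat S\to S$, each puncture being one of the following:
\begin{itemize}
\item a \emph{pole} of order $n\ge1$, with monodromy conjugate to $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$;
\item an \emph{elliptic point}, with monodromy of order $2$ or $3$;
\item a \emph{marked point}, with trivial monodromy and a chosen trivialization of $\hat S$ nearby.
\end{itemize}
So $S_\pi$ is a piece with $m$ elliptic points and no marked points.

\begin{definition}
A \emph{pattern} on $S$ consists of finitely many disjoint simple closed curves and proper arcs, with exactly $2n$ ends at each pole of order $n$ and no other ends, and a $G$-equivariant labeling of the complementary components in $\hat S$ by vertices of $T$. The labels on the two sides of each curve or arc must be adjacent.
\end{definition}

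An example is the preimage under $j$ of a generic line separating $0$ from $1728$. Each complementary \emph{region} in $S$ is red or blue. Its boundary consists of closed curves and of polygons, whose \emph{sides} are arcs and whose \emph{corners} are at poles.

The monodromy at a pole of order $n$ has translation length $2n$, so the labels around the pole run along its axis. All these axes turn the same way at red vertices. Hence:
\begin{equation}\label{eq:turn}
\parbox{.85\textwidth}{along a polygon bounding a region with label $t$, the labels across consecutive sides run cyclically through the neighbors of $t$.}
\end{equation}

To \emph{reduce} a pattern, first erase every closed curve that bounds a disk with at most one puncture, together with the contents of that disk. Then replace each maximal family of parallel closed curves by the family whose labels trace the geodesic in $T$ with the same endpoints. Say that $A$ is \emph{nested in} $B$ if the red part of $A$ lies in that of $B$ and the labels agree wherever the colors do. After a small push their curves are then disjoint.

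\begin{lemma}\label{lem:nested}
If $A$ is nested in $B$, then up to isotopy the same holds for their reductions.
\end{lemma}

\begin{proof}
Erase the contents of the inessential curves of either pattern from both. This preserves nesting. On a maximal annulus of parallel curves we must then nest geodesics $[t_1,t_2]$ and $[t_1',t_2']$, where $t_i\le t_i'$. If these are disjoint, both are constant. Otherwise they differ by at most one edge at each end, and we let them traverse their common part together.
\end{proof}

Let $\Pc(S)$ be the set of isotopy classes of reduced patterns, with $A\le B$ if they have nested representatives. Define the \emph{area} of a region as half its number of corners minus its Euler characteristic. If $A\le B$, each component of the difference of their red parts has positive area, unless it is a product between a curve of $A$ and a curve of $B$. So if $A\ne B$ the red area goes up by a positive integer, and $\Pc(S)$ is a poset of finite dimension. The label at a marked point $p$ defines a poset map $\ev_p:\Pc(S)\to T$.

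\begin{proposition}\label{prop:contractible}
For every piece $S$ the poset $\Pc(S)$ is contractible.
\end{proposition}

\begin{proof}
Surround each marked point by parallel curves that trace the geodesic to a fixed vertex. As in Lemma \ref{lem:nested}, this does not change the order. Replace each pole by a boundary circle and fix the labels along it. A twist about the circle shifts these labels along the axis, so each pattern has a unique such representative up to isotopy relative to the boundary. Choose a triangulation with one vertex on each boundary circle and one at each other puncture, and orient its edges.

A pattern in minimal position maps each lifted edge to a path in $T$, whose endpoints do not depend on the pattern. A \emph{peak of height $h$} is a subpath $uvu$ with $v$ at distance $h$ and $u$ at distance $h-1$ from the initial vertex. There is exactly one pattern without peaks. Indeed, all paths are then geodesics, the boundary of each triangle crosses each edge of a tripod twice, and these two crossings must be joined.

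Let $\Pc_h$ consist of the patterns with no peak higher than $h$. For $A\in\Pc_h$, give the label $u$ to a thin strip along each blue peak $uvu$ of height $h$, and call the reduction $A^+$. Then $A\le A^+$. Reduction and passage to minimal position only cancel backtracks, which creates no new peak of height $\ge h$. So $A^+$ lies in $\Pc_h$ and has no blue peak of height $h$.

Suppose $A\le B$ in $\Pc_h$, and put both in minimal position together. Along a blue peak $uvu$ of $A$ of height $h$, the labels of $B$ are $v$ or neighbors of $v$. A neighbor other than $u$ would be a peak of height $h+1$. So every blue segment of $B$ there is itself a peak of height $h$, and $A^+\le B^+$ by Lemma \ref{lem:nested}. Thus $A\mapsto A^+$ is a poset map homotopic to the identity. The same operation with the colors exchanged removes the red peaks of height $h$. So $\Pc_h$ deforms into $\Pc_{h-1}$, and $\Pc_0$ is a point.
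\end{proof}

Each element of $\G$ lifts uniquely to a $G$-equivariant map of $\hat S_\pi$, so $\G$ acts on $\Pc:=\Pc(S_\pi)$. Let $\Pc_{<k}$ consist of the patterns with fewer than $k$ closed curves, and put $Y=\Pc_{<1}$.

\begin{lemma}\label{lem:tame}
Each $\Pc_{<k}$ is a tame $\G$-complex.
\end{lemma}

\begin{proof}
The curve systems underlying its simplices fall into finitely many $\PMod(S_\pi)$-orbits, and their stabilizers are of type $\F_\infty$. A labeling reduces the cover over each region to a $\ZZ/2$- or $\ZZ/3$-cover trivialized along the boundary curves, and these data recover the $G$-cover. So a given curve system carries only finitely many labeled $G$-covers up to isomorphism. This gives finitely many $\G$-orbits of simplices. It also shows that the stabilizer of a simplex has finite index in that of its curve system.
\end{proof}

\subsection{Cutting along null curves}
A \emph{null curve} is a simple closed curve with trivial monodromy and at least two punctures on each side. All closed curves of a reduced pattern are null. A null curve $c$, with a trivialization of $\hat S$ along it, cuts $S$ into pieces $S_1$ and $S_2$. Each has a new marked point, which we also call $c$.

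A reduced pattern disjoint from $c$ gives patterns $A_i\in\Pc(S_i)$. Its curves parallel to $c$ trace the geodesic from $\ev_c(A_1)$ to $\ev_c(A_2)$. By the proof of Lemma \ref{lem:nested}, this identifies the poset of patterns that can be made disjoint from $c$ with $\Pc(S_1)\times\Pc(S_2)$. Those not containing $c$ form the fiber product over $T$.

For a set $\Fc$ of partitions of the punctures into two parts, let $\Pc_\Fc(S)$ consist of the patterns whose closed curves all induce partitions in $\Fc$. Disjoint curves inducing the same partition are isotopic, and comparable patterns are disjoint. So for $I\notin\Fc$:
\begin{equation}\label{eq:glue}
\parbox{.85\textwidth}{$\Pc_{\Fc\cup\{I\}}(S)$ is obtained from $\Pc_\Fc(S)$ by attaching $P_1\times P_2$ along $P_1\times_TP_2$, once for each isotopy class of null curves $c$ inducing $I$.}
\end{equation}
Here $P_i=\Pc_{\Fc_i}(S_i)$ for the induced sets of partitions $\Fc_i$. Finitely many such steps lead from $Y$ to $\Pc$.

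\subsection{The lower bound for arbitrary fibers}

\begin{proposition}\label{prop:lowdepth}
Let $S$ be a piece with exactly one marked point $p$ and with $k$ elliptic points. For every $\Fc$, the map $\ev_p:\Pc_\Fc(S)\to T$ has depth $\ge 2-k$.
\end{proposition}

\begin{proof}
We may assume $k\le1$, so that $S$ has a pole. Fix an edge $e=[t,t']$, say with $t$ blue. The other case is the same with the order reversed.

First let $\Fc=\emptyset$ and $P=\Pc_\emptyset(S)$. The fibers of $P(e)\to P(t)$ are the posets $L_e(A)=\{B\in P(t'):B>A\}$ with $A\in P(t)$. It suffices to show that they are nonempty, and connected if $k=0$. Let $R$ be the region of $A$ containing $p$. A \emph{tether} is an arc in $R$ from $p$ to a side, across which the label along the arc is $t'$. By \eqref{eq:turn}, any arc from $p$ to a boundary polygon becomes a tether if we slide its end far enough around the polygon. Coloring a neighborhood of a tether red gives an element of $L_e(A)$. Every element of $L_e(A)$ lies above one of these, because its region at $p$ reaches a pole. Two disjoint tethers to different sides have a common upper bound.

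Let $k=0$. If $R$ has one boundary polygon, a tether is determined by its side and any two are disjoint. If it has more, the complex of disjoint arcs from $p$ to distinct boundary polygons is connected \cite[Proposition 7.2]{HW}, and we turn its vertices into tethers by sliding. In both cases $L_e(A)$ is connected.

Now add partitions one at a time, using induction on the number of punctures. Let $P\subset P'$ be a step \eqref{eq:glue}, with $p\in S_1$. Then $P_2$ has depth $\ge2-k$ by induction. For $z\in\{e,t\}$, the fiber $P'(z)$ is obtained from $P(z)$ by attaching copies of $P_1(z)\times P_2$ along the fiber product formed with $\ev_c$. By Lemma \ref{lem:product}, applied after subdividing, $P(z)\to P'(z)$ is $(1-k)$-connected. Since $P(e)\to P(t)$ is $(1-k)$-connected, so is $P'(e)\to P'(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kodaira}(1)]
By \eqref{eq:glue}, Lemma \ref{lem:product} and Proposition \ref{prop:lowdepth}, the inclusion $Y\subset\Pc$ is $(3-m)$-connected. So $Y$ is $(2-m)$-connected. Apply (B1) and Lemma \ref{lem:reduce}.
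\end{proof}

\section{Fibrations whose $j$-invariant has simple poles}\label{sec:simple}
In this section all poles have order one. The arcs of a pattern then close up to disjoint \emph{circles} through the poles. We reserve the word circle for these, as opposed to the closed curves.

Give a pole weight $1/3$. Give an elliptic point weight $-i/3$ if it is of the kind counted by $m_i$, and a marked point weight $0$. Let $w(S)$ be the total weight. Applying $G\to\ZZ/3$ to the product of the local monodromies shows that $w(S)$ is an integer.

Fix a marked point $p$ and, for every other marked point $r$, a subtree $T_r\subset T$. The goal of this section is the following.

\begin{proposition}\label{prop:depth}
Let $S$ be a piece with at least one pole. For every $\Fc$, the poset
\[
P_\Fc=\{A\in\Pc_\Fc(S):\ \ev_r(A)\in T_r\text{ for all }r\ne p\}
\]
has homological depth $\ge w(S)+1$ with respect to $\ev_p$.
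\end{proposition}

\subsection{An arc complex}
Let $X$ be a region whose label has valence $q\in\{2,3\}$. Its \emph{outer boundary} is either one chosen boundary circle, or the point $p\in X$ together with a chosen neighbor $t'$ of its label. All other boundary components are \emph{inner}. We assume that each inner closed curve encloses a pole.

Consider isotopy classes of arcs in $X$ that have at least one end on the outer boundary, and any other end on an inner one. The ends may slide along sides but not past corners. We require that the labels across the two ends agree along the arc, where the label across $p$ means $t'$. We exclude arcs cutting off a disk without corners or punctures, and loops at $p$ with no pole on one side.

A system of disjoint arcs cuts $X$ into faces. Call a face \emph{small} if it has no corner and contains no inner boundary component. A small face is surrounded by a single label. Call it \emph{bad} if it contains an elliptic point, or a marked point $r$ for which this label is not in $T_r$. The systems without bad faces form a simplicial complex $\Kc(X)$.

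\begin{lemma}\label{lem:arcs}
If the inner circles of $X$ pass through $n_1,\dots,n_b$ poles, then $\tilde H_i(\Kc(X))=0$ for $i<\sum_l\lceil n_l/q\rceil-1$.
\end{lemma}

\begin{proof}
We prove a more general statement. Allow some inner circles to be \emph{collapsed} to points. An arc may end at such a point with no condition on labels, and a face that meets or contains it is not small. Let $J$ be a set of uncollapsed inner circles and $z$ a possibly empty simplex whose arcs end on inner circles outside $J$. Let $\Kc(z,J)$ be the part of the link of $z$ spanned by the arcs that do not end on inner circles outside $J$. Put $\mu(J)=\sum_{l\in J}\lceil n_l/q\rceil$. We claim that $\tilde H_i(\Kc(z,J))=0$ for $i<\mu(J)-1$. This is vacuous for $J=\emptyset$.

Choose $C\in J$, with $n$ poles, and put $k=\lceil n/q\rceil$ and $J'=J\ssm\{C\}$. Collapsing $C$ gives a simplicial map $f:\Kc(z,J)\to\Kc'$, where in $\Kc'$ arcs may end at the collapsed point $x$. Every face of $z$ meets the outer boundary, so there is an arc $\alpha$ to $x$ disjoint from $z$. Adding an arc to $x$ never creates a bad face. Surgery along $\alpha$ toward $x$, keeping a half that starts on the outer boundary, therefore contracts $\Kc'$. So we must show that the mapping cone of $f$ has no homology below degree $\mu(J)$.

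Filter the cone by the number $j$ of arcs ending at $x$. For $j=0$ it is acyclic. For $j\ge1$ the graded piece has a summand for each system $\sigma$ of $j$ such arcs. This summand is the cone of a map
\begin{equation}\label{eq:graded}
E_\sigma\to\tilde C_*(\Kc(z\cup\sigma,J'))[j],
\end{equation}
where $[j]$ raises degrees by $j$. The source is filtered by the complexes $\tilde C_*(\Kc(z\cup z',J'))[\,|z'|\,]$, with $z'$ running over the simplices that map onto $\sigma$. By induction, neither side has homology below degree $j+\mu(J')-1$. This suffices if $j>k$.

Number the sides of the universal cover of $C$ by $\ZZ$, and the arcs of $\sigma$ cyclically. By \eqref{eq:turn}, the sides on which the $l$th arc can land form a coset of $q\ZZ$. So $z'$ is given by nonempty finite subsets $W_l$ of these cosets with
\[
\max W_l\le\min W_{l+1}\quad(l<j),\qquad \max W_j\le\min W_1+n.
\]
An inequality must be strict exactly when equality would produce a bad face.

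If $j=k$, then $q(j-1)<n$, so we can choose one side for each arc with all inequalities strict. For this $z'$ we have $\Kc(z\cup z',J')=\Kc(z\cup\sigma,J')$. So \eqref{eq:graded} is split surjective, and its cone has no homology below degree $k+\mu(J')$.

If $j<k$, we show that the fiber of $f$ over each open simplex with $\sigma$ as its set of arcs to $x$ is contractible. The least gap allowed between consecutive arcs is at most $q$, and $qj<n$. Subtract these gaps and divide by $q$. The fiber becomes the poset of tuples of nonempty finite sets $W_l\subset\ZZ$ with
\[
\max W_l\le\min W_{l+1}\quad(l<j),\qquad\max W_j\le\min W_1+s,
\]
for some integer $s\ge1$. A finite subposet lies under a constant ceiling $(h_1,\dots,h_j)$. Lower $h_1,h_2,\dots,h_j,h_1,\dots$ by one in turn. When $h_l$ is lowered and $h_l\in W_l$, first add $h_l-1$ to $W_l$ and then delete $h_l$. Since $s\geq1$ the inequalities persist, and each step is a poset map comparable with the inclusion. Eventually the finite subposet is sent to a point. So the fiber is contractible and the cone of \eqref{eq:graded} is acyclic.
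\end{proof}

\subsection{Proof of Proposition \ref{prop:depth}}
We use induction on the number of poles, and then on the number of punctures. Fix adjacent vertices $t,t'$. We must show that
\begin{equation}\label{eq:goal}
H_i(P_\Fc[t,t'],P_\Fc(t'))=0\quad\text{for }i\le w(S).
\end{equation}
In Steps 1--3 we take for $\Fc$ the set $\Fc_0$ of partitions with a pole in both parts, and all patterns lie in $P=P_{\Fc_0}$.

We attach a pair of posets $(Q(D),Q^+(D))$ to three kinds of disk $D$.
\begin{enumerate}
\item[(a)] $D=S$, with $p$ as its boundary. The pair is $(P[t,t'],P(t'))$.
\item[(b)] $D$ is the side away from $p$ of a circle of a pattern. Then $Q(D)$ consists of all ways to fill in $D$ while keeping the labels just outside. The subposet $Q^+(D)$ consists of those in which $\p D$ is no longer a circle of the pattern.
\item[(c)] $D$ is the side away from $p$ of a closed curve of a pattern. The definition is as in (b). If we view $D$ as a piece, $Q(D)$ is a poset as in Proposition \ref{prop:depth}, and $Q^+(D)$ is its fiber over the outside label.
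\end{enumerate}
Let $w(D)$ be the total weight of the interior punctures. Let $h(D)\ge0$ be the least degree in which the pair has homology.

In Steps 1 and 2, $D$ is of kind (a) or (b). We assume that the outside label, or $t'$, is red; otherwise exchange the colors and reverse the order. Write $Q$ and $Q^+$ for the two posets. Then $Q^+$ is closed upward. For $A\in Q\ssm Q^+$ let $X(A)$ be the blue region with outer boundary $\p D$.

\medskip\noindent
\emph{Step 1: The poset $Q^+_{>A}$ is homotopy equivalent to $\Kc(X)$, where $X=X(A)$.}

Given a simplex $\sigma$ of $\Kc(X)$, color a neighborhood of $\sigma$ and all its small faces red, and reduce. Since no face is bad, the result $A_\sigma$ is a pattern with $\ev_r(A_\sigma)\in T_r$ for all $r$. Each new closed curve has poles on both sides; in case (a) this uses the excluded loops. So $A_\sigma\in Q^+_{>A}$. It is the least element whose red part contains $\sigma$, because a small face that was not entirely red would contain a closed curve enclosing no pole.

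For $B\in Q^+_{>A}$, the simplices with $A_\sigma\le B$ are all the systems of disjoint arcs in the part $U$ of $X$ that is red in $B$. We claim that they form a contractible complex. In case (b), some side of $\p D$ is not a side of $B$. The arc in $U$ parallel to the side of $B$ issuing from one of its ends is a cone point.

In case (a), the component of $U$ at $p$ meets an inner boundary component, or else has a boundary curve with poles on both sides. Either way it contains a vertex $\alpha$. Apply \S\ref{subsec:surgery} along $\alpha$ toward $p$. For an arc ending on an inner boundary component, keep that half. For a loop with poles on both sides, at least one of the two new loops has the same property. This proves the claim.

By Quillen's fiber lemma \cite{Q}, the poset of pairs $(\sigma,B)$ with $A_\sigma\le B$ projects by homotopy equivalences to $\Kc(X)$ and to $Q^+_{>A}$. These are natural in $A$ as long as $X(A)=X$.

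\medskip\noindent
\emph{Step 2: A recursive bound for $h(D)$.}

The chain complex of $(Q,Q^+)$ is spanned by the chains $A_0<\dots<A_i<B_1<\dots<B_k$ with $A_i\notin Q^+$, all $B_l\in Q^+$ and $k\geq 0$. Deleting $A_i$ can only enlarge $X(A_i)$. So the area of $X(A_i)$ defines a finite filtration, whose graded pieces have one summand for each labeled region $X$.

Let $D_1,D_2,\dots$ be the disks bounded by the inner boundary components of $X$. The patterns with $X(A)\supseteq X$ form the poset $\prod_l Q(D_l)$. The inclusion is strict exactly when some coordinate lies in $Q^+(D_l)$. By Step 1, the summand for $X$ is therefore quasi-isomorphic to
\[
\tilde C_*(\Kc(X))[1]\otimes\bigotimes_l C_*(Q(D_l),Q^+(D_l)).
\]
Let $n_l\ge0$ be the number of poles on $\p D_l$. Lemma \ref{lem:arcs} gives
\begin{equation}\label{eq:recursion}
h(D)\ \ge\ \min_X\sum_l\big(\lceil n_l/q\rceil+h(D_l)\big).
\end{equation}

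\medskip\noindent
\emph{Step 3: If $D$ has an interior pole, then $h(D)>w(D)$.}

A disk of kind (c) has fewer poles than $S$, so for it this follows from our main induction. For the other kinds we use a second induction, on the number of interior poles. Each term of \eqref{eq:recursion} is then strictly larger than $n_l/3+w(D_l)$, as follows.

If $D_l$ has an interior pole, then $h(D_l)>w(D_l)$. Otherwise $w(D_l)\le0$ and $n_l>0$. In that case $\lceil n_l/q\rceil>n_l/3$, unless $q=3$ and $3$ divides $n_l$. In this last case the region just inside $\p D_l$ is blue with at least three sides on $\p D_l$. A red band cutting off two consecutive corners joins any element of $Q(D_l)\ssm Q^+(D_l)$ to one of $Q^+(D_l)$. So $h(D_l)\ge1$.

Finally $\sum_l(n_l/3+w(D_l))\ge w(D)$, since the punctures in $X$ have weight $\le0$. This proves Step 3. Taking $D=S$ gives \eqref{eq:goal} for $\Fc_0$.

\medskip\noindent
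\emph{Step 4: Changing $\Fc$.}

Compare the pairs in \eqref{eq:goal} for $\Fc$ and $\Fc\cup\{I\}$. The description \eqref{eq:glue} remains valid when the marked points, $p$ included, are confined to subtrees. So the quotient of the two relative chain complexes is a sum of cones of maps between complexes $C_*(P_1\times P_2,P_1\times_TP_2)$. Here the $P_i$ are posets as in the proposition, with $c$ in the role of $p$, and with $p$ confined to $\{t'\}$ or to $[t,t']$.

If $I\in\Fc_0$, both sides have fewer poles than $S$. By induction and Lemma \ref{lem:product}, the quotient has no homology below degree $w(S_1)+w(S_2)+2=w(S)+2$. So \eqref{eq:goal} for $\Fc\cup\{I\}$ implies \eqref{eq:goal} for $\Fc$.

If $I\notin\Fc_0$, the side containing the poles has fewer punctures than $S$ and weight $\ge w(S)$. The quotient then has no homology below degree $w(S)+1$. So \eqref{eq:goal} for $\Fc$ implies \eqref{eq:goal} for $\Fc\cup\{I\}$.

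Every $\Fc$ is reached from $\Fc_0$ by removing partitions in $\Fc_0$ and adding partitions outside it. \qed

\begin{proof}[Proof of Theorem \ref{thm:simple} and of the lower bound in Theorem \ref{thm:generic}]
Build $\Pc$ from $Y$ by the steps \eqref{eq:glue}, and apply Proposition \ref{prop:depth} and Lemma \ref{lem:product}. A null curve with poles on both sides contributes relative homology only in degrees $\ge w+2$. If $S_1$ has no pole, the bound is $w(S_2)+1\ge w+1$. This is at least $w+2$ unless all elliptic points of $S_1$ have order two, which forces $m_0\ge2$. So $Y$ is $(w-1)$-acyclic, and $w$-acyclic if $m_0\le1$. Now (B1) and Lemma \ref{lem:reduce} give Theorem \ref{thm:simple}.

For $\pi_d$ we have $w=4d$ and $m=0$. So $\G$ is of type $\FP_{4d+1}$. It is finitely presented by Theorem \ref{thm:kodaira}(1), hence of type $\F_{4d+1}$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
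Suppose that $M$ is rational and has no fiber of type $\mathrm I_0^*$. The map $G\to\ZZ/6$ sends the monodromy of a fiber to its Euler number. So a null curve splits the total Euler number as $6+6$, and neither side contains a null curve. Hence $\Pc$ is obtained from $Y$ by attaching all the $P_1\times P_2$ at once, with $P_i=\Pc(S_i)$.

\subsection{The examples with few fibers}

\begin{proof}[Proof of Theorem \ref{thm:kodaira}(2)]
Call a disk a \emph{unit} if its boundary monodromy has order two in $G$ and its singular fibers are either one $\mathrm{III}$ or one $\mathrm I_2$ and one $\mathrm I_1$. We first find surfaces with a null curve $c$ that has two units on each side.

For $m\le2$ take $y^2=x(x^2+\varepsilon a(t)x+b(t))$ with $\varepsilon\neq 0$ small. Here $b$ is a quartic with distinct roots, and $a$ is a quadratic sharing exactly $m$ of them. Small disks about the roots of $b$ are units, and any curve separating two of these disks from the other two is null. For $m=3$ take
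\[
y^2=x^3-3tfx+2f^2,\qquad f=t^3-\lambda(t-1)^2,
\]
with $\lambda$ close to, but different from, $27/4$. The discriminant is a multiple of $f^3(t-1)^2$, with a further simple zero at infinity. Two roots of $f$ are close to $3$, where $j$ is close to $1728$. A small curve around them is therefore null.

In a unit $\mathrm I_2+\mathrm I_1$ the product of the monodromies has trace zero, so the vanishing cycles meet once. The unit is thus the modular curve $X_0(2)$ minus a disk about its elliptic point. The degree three map $j$ on $X_0(2)$ gives a pattern with a red triangle, a blue bigon, and a blue monogon around the elliptic point.

Let $a_i\in\{0,1,2\}$ be the number of such units in $S_i$, and put $\nu=a_1+a_2=4-m$. The patterns on the units combine to a pattern $A_i\in P_i$. It consists of red triangles, blue bigons, and a blue region $R_i$ with $a_i$ monogon boundaries that contains the marked point and $2-a_i$ elliptic points. By \eqref{eq:turn} no band can cross a triangle or a bigon. So $A_i$ is minimal, and any larger pattern differs from it only in $R_i$.

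The link of $A_i$ has dimension $\le a_i-1$. Indeed, for $a_i=0$ the poset $P_i$ is a point, and for $a_i=1,2$ the area of $R_i$ is $3/2$ and $2$. For either edge $e$ at $\ev_c(A_i)$, the subposet $L_e(A_i)$ of the link carries a nonzero reduced $(a_i-1)$-cycle. For $a_i=1$ it is the difference of two tethers that differ by a double twist about the monogon. For $a_i=2$ it is the square formed by two such tethers to each monogon.

Say $S_2$ has a pole. Pushing its marked point around a loop gives a pattern of the same shape, with $\ev_c$ moved by the monodromy of the loop. So we can make the distance $k$ between $\ev_c(A_1)$ and $\ev_c(A_2)$ as large as we please. The link of $A=(A_1,A_2)$ in $\Pc$ is the join of the two links, of dimension $\le\nu-1$. Choose the two edges pointing toward each other, and let $z$ be the join of the two cycles. Then $z$ lies in $\Pc_{<k}$. It is nonzero in the homology of the link, being a cycle of top dimension.

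By Lemma \ref{lem:product} and Proposition \ref{prop:lowdepth}, $H_{\nu-1}(\Pc_{<k},Y)=0$. So the cone on $z$ with apex $A$ can be completed within $\Pc_{<k}$ to a class in $H_\nu(\Pc,Y)$. This class has nonzero image in $H_\nu(\Pc,\Pc\ssm\{A\})$, so it does not come from $H_\nu(\Pc_{<k},Y)$. Thus $\tilde H_{\nu-1}(Y)=H_\nu(\Pc,Y)$ is an increasing union of proper submodules, and is not finitely generated. Since $Y$ is $(\nu-2)$-connected, (B2) shows that $\G$ is not of type $\FP_\nu$.
\end{proof}

\subsection{The generic rational elliptic surface}
Let $a,b\in\SL_2(\ZZ)$ be the twists about two curves that meet once, so that $(ab)^3=-1$. By \cite{Moi}, every factorization of $1$ into $12d$ conjugates of $a$ is a monodromy factorization of $\pi_d$.

\begin{proof}[End of the proof of Theorem \ref{thm:generic}]
Let $d=1$, and let $\G_c$ be the stabilizer of a null curve $c$. The complex $Y_c=P_1\times_TP_2$ is tame for $\G_c$, by the proof of Lemma \ref{lem:tame}. It is $4$-acyclic by Propositions \ref{prop:contractible} and \ref{prop:depth}, and $H_5(Y)=\bigoplus_cH_5(Y_c)$. By (B2), if $\G$ is of type $\FP_6$ then so is every $\G_c$.

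Choose $c$ with monodromy $(a,b,a,b,a,b)$ on each side. Let $\Lambda'$ be the group of pure braids on six strands that preserve this tuple up to conjugation. The conjugating element defines a homomorphism $\Lambda'\to G$, and $\G_c$ is the quotient of $\Lambda'\times_G\Lambda'$ by a central $\ZZ$. It suffices to find $\Lambda\subset\Lambda'$ of finite index with $H_6(\Lambda\times_G\Lambda;\CC)$ infinite-dimensional.

Consider polynomials $g_2,g_3$ of degrees at most $2$ and $3$, and distinct points $x_1,\dots,x_6$, with $g_2^3-g_3^2=\prod(t-x_i)$. As binary forms $g_2$ and $g_3$ are coprime, so the variety of these data is \'etale over the space of ordered $6$-tuples. Every fiber has $240$ points. They are the minimal sections of $y^2=x^3-\prod(t-x_i)$, a rational elliptic surface with irreducible fibers and Mordell-Weil lattice $E_8$ \cite{Sh}. So the variety is a finite cover, and its components are aspherical.

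Let $V$ be a component containing a point where $g_2$ is small, $g_3$ has distinct roots $z_1,z_2,z_3$, and $x_i$ is close to $z_i$ for $i\le3$. The family $y^2=x^3-3g_2x+2g_3$ there has monodromy $(a,b,a,b,a,b)$. So $\Lambda=\pi_1(V)$ has finite index in $\Lambda'$, and $\Lambda\to G$ is the monodromy of the fiber at $t=\infty$. Let $K$ be its kernel and $G_0$ its image. On the cover $\tilde V$ with fundamental group $K$ we have a period map $\tau:\tilde V\to\HH$ with $j(\tau)=1728\ell^3$, where $\ell$ is the coefficient of $t^2$ in $g_2$. The group $G_0$ is infinite, since an algebraic variety has no nonconstant holomorphic map to $\HH$.

For $i\le3$ put $u_i=g_2(x_i)/\prod_{l\le3,\,l\ne i}(x_i-x_l)$. These functions vanish nowhere, and $u_1+u_2+u_3=\ell$. So the form $\eta=\dlog(u_1/u_3)\wedge\dlog(u_2/u_3)$ satisfies
\[
\dlog\ell\wedge\eta=\dlog u_1\wedge\dlog u_2\wedge\dlog u_3 .
\]
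If $j(v)=0$, then $(\tau-v)/\ell$ is a unit along $\tau=v$. Hence $\omega_v=\dlog(\tau-v)\wedge\eta$ is a closed holomorphic form on $\tilde V$. The group $G_0$ permutes the classes $[\omega_v]$, because $(g\tau-gv)/(\tau-v)$ has a logarithm on $\HH$. The period of $\omega_v$ over a cycle vanishes if $v$ lies outside a convex set containing the image of that cycle.

Now fix the $z_i$ and let $g_2$ run over the torus $|g_2(z_i)|=\varepsilon$, rescaling $g_3$ to stay in $V$. A finite cover of this torus lifts to $\tilde V$, with $\tau$ close to a single point $v$. On it $u_i$ is close to a constant times $g_2(z_i)$. So $\omega_v$ has nonzero period over it, and all other $\omega_{v'}$ have period zero. Taking periods thus gives an equivariant surjection $H_3(K;\CC)\to\CC[G_0v]$.

The group $\Lambda\times_G\Lambda$ is an extension of the virtually free group $G_0$ by $K\times K$. Its sixth homology therefore contains the coinvariants $(H_3(K;\CC)\otimes H_3(K;\CC))_{G_0}$. These surject onto the vector space spanned by the $G_0$-orbits in $G_0v\times G_0v$. There are infinitely many such orbits, since distances in $G_0v$ are unbounded.
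\end{proof}

\subsection{The order of growth}

\begin{proposition}\label{prop:upper}
The group $\Mod(\pi_d)$ is not of type $\FP_{10d-2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:turn}, a red region with $k$ corners has area at least $k/6$, and a blue region has area at least $0$. So the red area of a pattern lies between $2d$ and $12d-2$, and $\dim\Pc\le10d-2$. Subcomplexes of the contractible complex $\Pc$ then have no homology in degrees $\ge10d-2$. By (B3), type $\FP_{10d-2}$ would imply type $\FP_\infty$.

Put $n=12d-3$. The group $\PMod(S_\pi)$ acts freely and cocompactly on a contractible $n$-dimensional complex $E$ \cite{Har}. If $\G$ were of type $\FP_\infty$, all $n$-cycles on $E/\G$ would lie in one finite subcomplex. Consider pants decompositions whose curves all have monodromy of finite order. The sixth powers of their twists span a copy of $\ZZ^n$ in $\G$. Its fundamental class is nonzero, as one sees by pairing with $\bigwedge\dlog$ of cross ratios that are local coordinates at the corresponding point of $\overline{\mathcal M}_{0,12d}$. Represent these classes by translates of finitely many equivariant maps $\RR^n\to E$. Then only finitely many $\G$-orbits of decompositions give cycles meeting a given finite subcomplex.

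But there are infinitely many orbits. Take $2d$ blocks $(a,b,a,b,a,b)$ and conjugate the second by an arbitrary $g$. Use the curves around each pair $(a,b)$, around the first two pairs of each block, around each block, and around initial unions of blocks. The subsurface between the six pairs of the first two blocks has monodromy group $\langle ab,\,gabg^{-1}\rangle$. Its conjugacy class determines the distance between the fixed vertices of these two generators, which is unbounded.
\end{proof}

\begin{question}
For $d\ge2$, what is the largest $n$ for which $\Mod(\pi_d)$ is of type $\F_n$? We have shown that $4d+1\le n\le10d-3$.
\end{question}

\end{document}
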